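# Beyond decoupling: exact statistics of a driven tracer in a lattice gas coupled to a reservoir

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tracer is pulled through a gas of hardcore particles that hop on a lattice and are exchanged with a reservoir. Illien, Bénichou, Oshanin and Voituriez obtained the distribution of its position from a decoupling approximation. We remove this approximation. (i) For any dimension, density, force and nonzero exchange rate, we prove that the scaled cumulant generating function exists and is analytic, and we obtain sharp asymptotics of the distribution at every velocity. (ii) In one dimension and for slow exchange, we solve the equations of macroscopic fluctuation theory and find this function in closed form, at arbitrary density and force. For a totally directed tracer at density $\rho$, decoupling then overestimates the diffusion coefficient by the factor $2/(1+\rho)$. (iii) For that tracer we also prove two microscopic bounds on the generating function, the lower of which is the closed form.

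## 1. Introduction

### 1.1 Context

A biased tracer particle (TP) in a hardcore lattice gas is a minimal model of active microrheology. The TP piles up particles ahead of it and leaves a depleted wake. This deformation acts back on its motion, so the equations for the correlation functions do not close.

When the gas is in contact with a reservoir, the problem has mostly been treated by decoupling these correlations. This gave the velocity [2], the diffusion coefficient [3] and, in [1], the cumulant generating function. Reference [1] predicts cumulants linear in time and a Gaussian limit. In one dimension it also finds a crowding-enhanced diffusion coefficient and a negative third cumulant, and it asks whether these features survive in higher dimension. Enhanced diffusion was later found in two dimensions, again by decoupling [4], and exactly for dilute immobile obstacles [5].

Rigorous results on related models include the Einstein relation in time-mixing environments [6], a large deviation principle for one-dimensional walks on attractive spin systems [7], and limit theorems for walks on dynamical percolation [8, 9].

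Without a reservoir, the one-dimensional mean displacement is known at any force [10]. The fluctuations are known at high density [11, 12] and at small force [13]. The equations of macroscopic fluctuation theory (MFT) for a driven TP have been written down [12], but solving them at arbitrary density and force was recently described as an open problem [14]. With a reservoir, we know of no exact expression for the fluctuations in a mobile bath at arbitrary density and force.

### 1.2 Main results and overview

Let $\rho$ be the density, $c=1-\rho$, $D$ the hopping rate of the bath, $\omega$ the exchange rate with the reservoir, and $F$ the force.

**Result 1 (proved).** Let $d\ge1$, $0<\rho<1$, $\omega>0$ and $D\ge0$. There are real-analytic functions $\Phi$ and $\mathcal A>0$ on $\mathbb R^d$ such that, uniformly in a complex neighbourhood of any real point and for some $\epsilon>0$,

$$\langle e^{\lambda\cdot X_t}\rangle=\mathcal A(\lambda)\,e^{t\Phi(\lambda)}\,[1+O(e^{-\epsilon t})].\tag{1}$$

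The function $\Phi$ is also analytic in the parameters of the model. If all jump rates of the TP are positive, the equation $\nabla\Phi(\lambda)=x/t$ has a unique real solution and, uniformly for bounded $x/t$,

$$\mathrm{Prob}[X_t=x]=\frac{\mathcal A(\lambda)\,e^{t\Phi(\lambda)-\lambda\cdot x}}{\sqrt{(2\pi t)^d\det\Phi''(\lambda)}}\,[1+O(1/t)].\tag{2}$$

As a consequence, enhanced diffusion and a negative third cumulant occur in every dimension.

**Result 2 (derived within MFT).** For $d=1$ and $\omega\to0$, $\Phi(\lambda)\simeq\sqrt{D\omega}\,\varphi(\lambda)$, with

$$\varphi(\lambda)=\operatorname*{ext}_{U,\tilde U}\Big[G(e^{\lambda}U,\,e^{-\lambda-F}\tilde U)+G(U,\tilde U)\Big],\tag{3}$$

$$G(U,\tilde U)=2\sqrt{\rho\,(1-cU\tilde U)}-2\sqrt{(1-cU)(1-c\tilde U)}.\tag{4}$$

Here "ext" is the value at the stationary point that has $U=1$ when $\lambda=0$. For a totally directed TP ($F=\infty$), this reduces to

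$$\varphi_\infty(\lambda)=2\sqrt\rho-2\sqrt{1-ce^\lambda}.\tag{5}$$

**Result 3 (proved).** For $d=1$, $D>0$, $F=\infty$ and $\lambda<0$,

$$\varphi_\infty\le\liminf_{\omega\to0}\frac{\Phi}{\sqrt{D\omega}}\le\limsup_{\omega\to0}\frac{\Phi}{\sqrt{D\omega}}\le\varphi_\infty+\frac{(\sqrt{1-ce^\lambda}-\sqrt\rho)^2}{\sqrt{1-ce^\lambda}}.\tag{6}$$

Result 2 involves no closure, but it rests on the usual hypotheses of MFT and is not a theorem. Results 1 and 3 do not use it.

Section 2 defines the model and rewrites its master equation exactly. Section 3 proves Result 1. Section 4 derives Result 2, and section 5 discusses it and compares it with [1]. The longer computations, including the proof of Result 3, are in the appendices.

## 2. Model and master equation

### 2.1 Model

The lattice is $\mathbb Z^d$, with at most one particle per site. A bath particle hops to each vacant neighbour at rate $D$. An empty site is filled at rate $\omega\rho$, and a bath particle desorbs at rate $\omega c$.

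The TP does not desorb. It attempts a jump along each unit vector $e$ at rate $p_e\ge0$ and succeeds if the target is empty. We write $\Lambda=\sum_ep_e$. For a force $F$, $p_e/p_{-e}=e^{F\cdot e}$. Initially the TP is at the origin and the other sites are occupied independently with probability $\rho$.

This is the model of [1] with unit spacing, $D=1/(2d\tau^*)$, $\omega=(f+g)/\tau^*$ and $\lambda=iu$. We write $\kappa_n=\Phi^{(n)}(0)$ for the cumulants per unit time along the force, so that the velocity is $\kappa_1$ and the diffusion coefficient is $\kappa_2/2$.

### 2.2 Master equation

We draw the occupation of a site only when the TP inspects it. This adapts the bookkeeping used for dynamical percolation in [8, 9].

In the frame of the TP, let $\xi_x\in\{0,1,*\}$, where $*$ means unknown. The number $n(\xi)$ of known sites is finite, and $\emptyset$ denotes the state with none. Let $\nu_\xi$ be the product measure with mean occupation $\bar\eta_x=\xi_x$ at known sites and $\bar\eta_x=\rho$ elsewhere. Each elementary move maps $\nu_\xi$ to a mixture of such measures:

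- Hopping exchanges the contents of a bond not touching the TP, at rate $D$. It exchanges the two values of $\xi$.
- The reservoir redraws each site at rate $\omega$. It sets the value to $*$.
- An attempt along $e$ finds a particle with probability $\bar\eta_e$, giving the state $\xi^{e\to1}$. Otherwise the TP jumps, giving the shifted state $\xi^{(e)}$ in which the vacated site is a known $0$.

Thus $(X_t,\xi_t)$ is a Markov chain, and given its history the bath has law $\nu_{\xi_t}$. Weighting trajectories by $e^{\lambda\cdot X_t}$ gives the semigroup $T_t=e^{tL}$, where

$$\begin{aligned}Lh(\xi)={}&D\sum_{\langle x,y\rangle}[h(\xi^{xy})-h(\xi)]+\omega\sum_{x}[h(\xi^{x\to*})-h(\xi)]\\&+\sum_ep_e\big[\bar\eta_e\,h(\xi^{e\to1})+(1-\bar\eta_e)\,e^{\lambda\cdot e}h(\xi^{(e)})-h(\xi)\big].\end{aligned}\tag{7}$$

The quantity $T_t1(\xi)$ is the average of $e^{\lambda\cdot X_t}$ for a bath started from $\nu_\xi$. We want $Z_t=T_t1(\emptyset)$.

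## 3. Cumulant generating function in arbitrary dimension

### 3.1 Three estimates

Take $\lambda$ real. Set $a=1/\min(\rho,c)$ and $w(\xi)=a^{n(\xi)}$. We let $T_t$ act on functions with norm $\sup|h|/w$.

First, $\nu_\xi\le w(\xi)\,\nu_\emptyset$, so that

$$T_t1(\xi)\le w(\xi)\,Z_t.\tag{8}$$

Second, each known site is forgotten after an independent exponential time of rate $\omega$, wherever it moves. The number of attempts is an independent Poisson variable of mean $\Lambda t$. Each attempt adds at most one known site and one step. Hence

$$T_tw(\xi)\le e^{\Lambda t(ae^{|\lambda|}-1)}\,[1+(a-1)e^{-\omega t}]^{n(\xi)}.\tag{9}$$

Third, the TP may make no attempt while all known sites are forgotten, so

$$T_11_\emptyset(\xi)\ge e^{-\Lambda}(1-e^{-\omega})^{n(\xi)}.\tag{10}$$

Bounds like (9) and (10) are standard in multiplicative ergodic theory [15]. Here (8) is what allows an arbitrarily large tilt.

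### 3.2 Long-time behaviour

Define $\Phi=\limsup_k k^{-1}\ln Z_k$, which is finite. Let

$$Qh=T_1h-h(\emptyset)\,T_11_\emptyset$$

be the positive operator that discards trajectories ending in $\emptyset$. We first show that its spectral radius obeys $r(Q)<e^\Phi$.

The bracket in (9) is smaller than $a$ at $t=1$. So there are $N$ and $b$ with $Qw\le\frac12e^\Phi w+b\,1_{n\le N}$. By (10), $T_11_\emptyset\ge\delta\,1_{n\le N}$ for some $\delta>0$. For $\zeta>e^\Phi$, put

$$h_\zeta=\frac{\sum_{k\ge0}\zeta^{-k}\,T_k1}{\sum_{k\ge0}\zeta^{-k}Z_k}.$$

Then $h_\zeta(\emptyset)=1$, $T_1h_\zeta\le\zeta h_\zeta$, and $0<h_\zeta\le w$ by (8). Therefore $Qh_\zeta\le\zeta h_\zeta-\delta\,1_{n\le N}$. With $\varepsilon=\delta/b$ and $\hat h=h_\zeta+\varepsilon w$,

$$Q\hat h\le\zeta\Big(\hat h-\frac\varepsilon2w\Big)\le\zeta\Big(1-\frac{\varepsilon}{2+2\varepsilon}\Big)\hat h.$$

Since $\varepsilon w\le\hat h\le(1+\varepsilon)w$ and $\varepsilon$ does not depend on $\zeta$, letting $\zeta\downarrow e^\Phi$ gives $r(Q)<e^\Phi$.

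Next, $T_1-Q$ has rank one. For $|\zeta|>r(Q)$, with $\mathcal R=(\zeta-Q)^{-1}$,

$$(\zeta-T_1)^{-1}h=\mathcal Rh+\frac{(\mathcal Rh)(\emptyset)}{1-K(\zeta)}\,\mathcal RT_11_\emptyset,\qquad K(\zeta)=\sum_{m\ge1,\;x}R_m(x)\,e^{\lambda\cdot x}\zeta^{-m}.\tag{11}$$

Here $R_m(x)$ is the probability that the chain started from $\emptyset$, observed at positive integer times, is first in $\emptyset$ at time $m$, with $X_m=x$.

Because $r(T_1)\ge e^\Phi>r(Q)$, the equation $K(\zeta)=1$ has a root of modulus at least $e^\Phi$. The coefficients of $K$ are nonnegative and $R_1(0)>0$. The root $\zeta_0$ of largest modulus is therefore unique, positive and simple. By (11) it is an isolated simple eigenvalue, whose projector $\Pi$ satisfies $\mathcal A=\Pi1(\emptyset)>0$. So $Z_k\sim\mathcal A\zeta_0^k$ and $\zeta_0=e^\Phi$. Thus $\Phi$ is determined by the exact equation

$$\sum_{m,x}R_m(x)\,e^{\lambda\cdot x-m\Phi(\lambda)}=1.\tag{12}$$

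The operators $T_t$ commute with $\Pi$ and are uniformly bounded for $t\le1$. Hence $T_t\Pi=e^{t\Phi}\Pi$, and (1) holds for real $\lambda$.

Now give $\lambda$ and the rates in (7) complex perturbations of small size $\delta'$. The weight of a path is a product of rates times the exponential of minus the integrated escape rate. Its modulus is bounded by the weight for a chain with slightly larger real rates, multiplied by $\exp[C\delta'\int_0^1(n+1)\,dt]$. Along the path, $n$ is at most its initial value plus the number of attempts. The extra factor is therefore absorbed by the margin in (9).

So $T_1$ is locally bounded with analytic matrix elements, and hence analytic in norm. An isolated simple eigenvalue of an analytic family is analytic, as is its projector, and the gap persists [16]. This proves (1) and the analyticity in the parameters, including at $D=0$ or $p_e=0$.

By Cauchy's formula, the $n$th cumulant equals $\kappa_nt+\text{const}+O(e^{-\epsilon t})$. The functions $\tilde w_r=T_t\bar\eta_r(\emptyset)/Z_t$ of [1] also converge exponentially fast for $\lambda$ near the real axis.

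### 3.3 Distribution of the position

Let all $p_e>0$. Then $R_1(x)>0$ for every $x$, since the TP can reach $x$ through holes that are then forgotten. This has three consequences.

1. Differentiating (12) twice shows that $\Phi''$ is a positive multiple of the covariance of $x-m\nabla\Phi$ under the weights in (12). It is positive definite.
2. Equation (12) gives $\Phi(\lambda)\ge\lambda\cdot x+\ln R_1(x)$ for all $x$. So $\Phi$ is superlinear and $\nabla\Phi$ is a bijection of $\mathbb R^d$.
3. Replace $\lambda$ by $\lambda+iu$, with $u\in[-\pi,\pi]^d\setminus\{0\}$. Then $r(Q)$ does not increase, and the $m=1$ term of $K$ strictly decreases in modulus. No root has $|\zeta|\ge e^{\Phi(\lambda)}$, so $r(T_1)<e^{\Phi(\lambda)}$. This is uniform on compact sets, by upper semicontinuity of the spectral radius.

In the inversion formula

$$\mathrm{Prob}[X_t=x]=\int_{[-\pi,\pi]^d}\frac{d^du}{(2\pi)^d}\,e^{-(\lambda+iu)\cdot x}\,Z_t(\lambda+iu),$$

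choose $\nabla\Phi(\lambda)=x/t$. By point 3, only a neighbourhood of $u=0$ contributes, up to exponentially small relative errors. There (1) applies and the saddle point is nondegenerate. Laplace's method gives (2).

The Gaussian limit is the case $x-t\nabla\Phi(0)=O(\sqrt t)$. Equation (2) also describes both tails and excludes any dynamical phase transition at $\omega>0$.

### 3.4 Second and third cumulants

Take $D=0$, as in dynamic percolation [17], and let the TP jump only along $e_1$, at rate 1. In any dimension it always faces a new site, which flips between empty and occupied. The waiting times are independent, with Laplace transform $c(s+\omega)/[s^2+(1+\omega)s+c\omega]$. The renewal condition is that $e^\lambda$ times this transform equals 1 at $s=\Phi$, that is

$$c\,(e^\lambda-1)=\Phi+\frac{\rho\,\Phi}{\Phi+\omega}.$$

At $\rho=\omega^2$ the right side is $(1+\omega)\Phi-\Phi^2+\Phi^3/\omega+\dots$. Inverting the series gives $\kappa_2=3+O(\omega)$ and $\kappa_3=-6/\omega+O(1)$. In the same way, as $\omega\to0$, $\kappa_2\to1$ at $\rho=\omega^4$ and $\kappa_2\to0$ at $\rho=1/2$. The free TP has $\kappa_2=1$.

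Fix a small $\omega$. By Result 1, the resulting strict inequalities persist for small $D>0$ and large finite force. So in every dimension there is an open set of parameters where $\kappa_2$ is nonmonotonic in $\rho$ and exceeds its free value, and where $\kappa_3<0$. This answers the question raised in [1].

## 4. Cumulant generating function in one dimension

### 4.1 Governing equations

Let $d=1$ and $\omega\to0$, with the other parameters fixed. The bath is then deformed over a length $\ell=\sqrt{D/\omega}\gg1$. We measure lengths in units of $\ell$ and times in units of $1/\omega$.

Let $q(x,t)$ be the density in the frame of the TP, $\pi$ its conjugate field, and $v(t)$ the velocity of the TP. The MFT Hamiltonian of exclusion with creation and annihilation is [18, 19]

$$H=\int dx\,\big[-q'\pi'+q(1-q)\pi'^2+\rho(1-q)(e^\pi-1)+cq(e^{-\pi}-1)\big].$$

All integrals exclude $x=0$. No particle crosses the TP. Local equilibrium at the TP imposes [10, 12]

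$$1-q_-=e^F(1-q_+),\qquad q_\pm=q(0^\pm).\tag{13}$$

The reservoir does not modify this condition, because it is slow on the lattice scale.

In the moving frame, the continuity equation adds the term $v\int q\pi'$ to the action. At the saddle point,

$$\ln\langle e^{\lambda X_t}\rangle\simeq\ell\,\operatorname{ext}\int dt\,\Big[\lambda v+H-\int\pi\,\partial_tq-v\int q\pi'\Big].$$

The solution at $\lambda=0$ is linearly stable (Appendix B). Each order in $\lambda$ solves an inhomogeneous version of the linearized equation and of its adjoint. Each order is therefore stationary, apart from transients at the two ends of the time interval, and the stationary saddle point gives all the cumulants. Using it at finite $\lambda$ further assumes that no other saddle point dominates.

For a stationary saddle point, $\varphi=H$. Varying $\pi$ and $q$ in the bulk gives

$$J'=\rho(1-q)e^\pi-cq\,e^{-\pi},\qquad J\equiv-q'+2q(1-q)\pi'-vq,\tag{14}$$

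$$\pi''-v\pi'+(1-2q)\pi'^2=\rho(e^\pi-1)-c(e^{-\pi}-1),\tag{15}$$

with $q\to\rho$ and $\pi\to0$ at infinity. Varying $\pi(0^\pm)$, then $q_\pm$ subject to (13), then $v$, gives

$$J(0^\pm)=0,\qquad(1-q_+)\,\pi'(0^+)=(1-q_-)\,\pi'(0^-),\qquad\lambda=\int q\pi'.\tag{16}$$

### 4.2 Solution on a half-line

The MFT of symmetric exclusion is a classical Heisenberg chain and has solitons [20, 21]. The reservoir term is linear in the spin, so it acts as a uniform magnetic field. This suggests using a piece of a soliton on each side of the TP.

For $x>0$, write $v=\alpha-\beta$ with $\alpha=1/\beta>0$, and consider

$$\begin{gathered}\mu'=-\mu(\alpha+\beta-\mu),\\U'=\beta+(\mu-\beta)U,\qquad W'=\beta+(\mu-\beta)W,\\\tilde U'=\alpha+(\mu-\alpha)\tilde U,\qquad\tilde W'=\alpha+(\mu-\alpha)\tilde W.\end{gathered}\tag{17}$$

This flow preserves the constraints

$$cU+\rho W=1-\beta\mu,\qquad c\tilde U+\rho\tilde W=1-\alpha\mu,\qquad cU\tilde U+\rho W\tilde W=1.\tag{18}$$

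Appendix A verifies that $q=\rho W\tilde W$ and $e^\pi=W/U$ solve (14) and (15), with

$$J=\rho(\beta\tilde W-\alpha W),\qquad\int_0^\infty q\pi'=\ln U(0),\qquad H_{x>0}=-2\mu(0).\tag{19}$$

From now on $U$ and $\tilde U$ denote values at $x=0$, and $q_0=1-cU\tilde U$. The condition $J(0)=0$ and the last constraint give $W=\beta\sqrt{q_0/\rho}$ and $\tilde W=\alpha\sqrt{q_0/\rho}$. The first two constraints then give

$$\alpha^2=\frac{1-c\tilde U}{1-cU},\qquad\mu(0)=\sqrt{(1-cU)(1-c\tilde U)}-\sqrt{\rho q_0}.$$

Hence $H_{x>0}=G(U,\tilde U)$. Since $\mu(0)<\alpha+\beta$, $\mu$ decays to 0. The other four functions stay positive and tend to 1, as required. Differentiating (4), we also find

$$v=(U\partial_U-\tilde U\partial_{\tilde U})\,G,\qquad(1-q_0)\,\pi'(0)=(1-q_0)\sqrt{\rho/q_0}-c\beta\tilde U=-\tilde U\partial_{\tilde U}G.\tag{20}$$

### 4.3 Matching at the tracer

The solution for $x<0$ is the mirror image of a half-line solution with velocity $-v$. Let $(U_\pm,\tilde U_\pm)$ be the parameters of the two sides.

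By (19), the last condition in (16) reads $U_+=e^\lambda U_-$. Since $1-q_\pm=cU_\pm\tilde U_\pm$, condition (13) becomes $\tilde U_+=e^{-\lambda-F}\tilde U_-$.

By (20), the second condition in (16) says that $\tilde U\partial_{\tilde U}G$ sums to zero over the two sides. The two velocities are opposite, so $U\partial_UG$ also sums to zero. These are the stationarity conditions of (3), and $\varphi=H$ is the sum of the two values of $G$. This establishes Result 2.

## 5. One-dimensional lattice: results and discussion

### 5.1 Velocity and diffusion coefficient

At $\lambda=0$ we have $U_\pm=1$ and $q_\pm=\rho\alpha^{\pm2}$. Condition (13) fixes $\alpha$:

$$1-\rho\alpha^{-2}=e^F(1-\rho\alpha^2),\qquad\kappa_1\simeq\sqrt{D\omega}\,v,\qquad v=\alpha-\beta.\tag{21}$$

Set $\theta_\pm=(1-q_\pm)/q_\pm$. On the right side, put $y=\ln U$ and let $\tilde y$ be the deviation of $\ln\tilde U$ from its value at $\lambda=0$. To second order,

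$$G=vy-\frac{\alpha+\beta}{2}\,\theta_+\,y\tilde y+\frac{(\alpha+\beta)\,v\beta}{4\rho}\,y^2.$$

The left side follows by exchanging $\alpha\leftrightarrow\beta$ and replacing $\theta_+$ by $\theta_-$. The Hessian in (3) is nondegenerate, so the stationary point is locally unique. At first order it has $y_\pm=\pm\lambda\theta_\mp/(\theta_++\theta_-)$. Substituting gives the variance at arbitrary density and force:

$$\frac{\kappa_2}{\sqrt{D\omega}}\simeq(\alpha+\beta)\left[\frac{\theta_+\theta_-}{\theta_++\theta_-}+\frac{v}{2\rho}\,\frac{\beta\theta_-^2-\alpha\theta_+^2}{(\theta_++\theta_-)^2}\right].\tag{22}$$

These formulas pass three checks.

- As $F\to0$, they give $\kappa_2\simeq\sqrt{D\omega}\,c/\rho$ and $\kappa_1\simeq F\kappa_2/2$, which is the Einstein relation.
- Exchanging $U$ and $\tilde U$ in (3) gives the fluctuation symmetry $\varphi(\lambda)=\varphi(-F-\lambda)$.
- As $c\to0$, $G\simeq-c(1-U)(1-\tilde U)$ and $\varphi\simeq c\,[e^\lambda-1+e^{-F}(e^{-\lambda}-1)]/(1+e^{-F})$. This is the dependence on $\lambda$ and $F$ found in dense single files [11, 12].

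### 5.2 Totally directed tracer

For $F=\infty$ we have $\tilde U_+=0$. Since $G(1,\tilde U)=0$ for all $\tilde U$, the stationary point has $U_-=1$, and $\varphi=G(e^\lambda,0)$. This is (5). In particular,

$$\kappa_1\simeq\sqrt{D\omega}\,\frac{c}{\sqrt\rho},\qquad\kappa_2\simeq\sqrt{D\omega}\,\frac{c\,(1+\rho)}{2\rho^{3/2}}.\tag{23}$$

The Legendre transform is explicit. With $v=x/(t\sqrt{D\omega})$ and $\beta=\sqrt{1+v^2/4}-v/2$,

$$-\frac{\ln\mathrm{Prob}[X_t=x]}{t\sqrt{D\omega}}\simeq v\ln\frac{v\beta}{c}+2\beta-2\sqrt\rho.$$

Appendix C recovers the function (5) directly from the generator (7), as the lower bound in (6). The two bounds in (6) differ by $O(c^2\lambda^2)$ at small $\lambda$, and their ratio always lies between 1 and 2.

### 5.3 Comparison with the decoupling approximation

Take $p_{-1}=0$ and $p_1=p$. Let $k_n$ and $\tilde g_n$ be the density profile and cross-correlation of [1], and set $V=p(1-k_1)$ and $\Gamma=-p\tilde g_1$. The decoupled equations of [1] give $\kappa_2^{\rm dec}=V+2\Gamma$, with

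$$(D+V)(\tilde g_{n+1}-\tilde g_n)+D(\tilde g_{n-1}-\tilde g_n)-\omega\tilde g_n+(V+\Gamma)(k_{n+1}-k_n)=0\qquad(n\ge2),$$

$$(D+V)\tilde g_2-(D+\omega)\tilde g_1+V(k_2-k_1)+\Gamma k_2=0.$$

As $\omega\to0$, $k_n\simeq\rho+ce^{-\alpha n/\ell}$ with $\alpha=\rho^{-1/2}$, and $V$ agrees with (23). Insert $\tilde g_n=[\tilde g_1+B(n-1)]e^{-\alpha(n-1)/\ell}$. At leading order the two equations become

$$D(\alpha+\beta)B=-c\alpha(V+\Gamma),\qquad DB+\Gamma=0.$$

Hence $\Gamma=cV/(2\rho)$ and $\kappa_2^{\rm dec}\simeq V/\rho$. Comparing with (23),

$$\frac{\kappa_2^{\rm dec}}{\kappa_2}\to\frac{2}{1+\rho}.\tag{24}$$

In this limit, decoupling gives the right velocity but too large a variance, by up to a factor of 2.

A heuristic argument confirms (23) at small $\rho$. The TP pushes a cluster of $N$ particles at speed $D/N$. The cluster gains particles at rate $\rho D/N$ and loses them at rate $\omega N$. So $N$ fluctuates around $N_*=\sqrt{\rho D/\omega}$, with variance $N_*/2$ and relaxation rate $2\omega$. This gives $\kappa_2=D^2/(2\omega N_*^3)=\sqrt{D\omega}/(2\rho^{3/2})$, which is (23) and half the decoupled value.

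## 6. Conclusion

The qualitative predictions of [1] hold for the exact dynamics in every dimension: the cumulants are linear in time, the limit is Gaussian, diffusion can be enhanced, and the third cumulant can be negative. The distribution obeys the sharp asymptotics (2) at all velocities. In one dimension and for slow exchange, MFT gives the whole generating function in closed form and shows that decoupling is quantitatively wrong from the second cumulant on.

We have not proved (3) from the microscopic dynamics. For $F=\infty$ and $\lambda<0$, what is missing is an upper bound matching the lower bound in (6). The case $\omega=0$ is not covered.

## Appendix A. Verification of the half-line solution

By (17), the defects in the first two constraints (18) obey homogeneous linear equations, with rates $\mu-\beta$ and $\mu-\alpha$. When they vanish, so does the source in the equation for the third defect, whose rate is $2\mu-\alpha-\beta$. The constraints are therefore preserved.

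Using $1-q=cU\tilde U$ and $c\tilde U(U-W)=1-(1-\alpha\mu)W$, we find

$$\pi'=\frac\beta W-\frac\beta U,\qquad q'=\rho(\beta\tilde W+\alpha W)+(2\mu-\alpha-\beta)q,\qquad q(1-q)\pi'=\beta\rho\tilde W+(\mu-\beta)q.$$

Hence $J=\rho(\beta\tilde W-\alpha W)$ and $J'=\rho c\,(W\tilde U-\tilde WU)$, which is (14).

Next, $\pi''=-\pi'(\beta/W+\beta/U+\mu-\beta)$ and $q/W+(1-q)/U=1-\alpha\mu$. The left side of (15) is therefore $(\mu-\alpha)\pi'$. The right side is $(W-U)(1-\beta\mu)/(UW)$, which is the same.

Finally, $q\pi'=\beta-\mu-\beta/U=-U'/U$. The gradient part and the reservoir part of the density of $H$ are each equal to

$$-\rho c\,(W-U)(\tilde W-\tilde U)=(1-\alpha\mu)(1-\beta\mu)-1=\mu'.$$

Integrating over $x>0$ gives (19).

## Appendix B. Linear stability

At $\lambda=0$, $\pi=0$ and $\partial_tq=q''+vq'-(q-\rho)$, with $q'+vq=0$ at $0^\pm$. The stationary profile for $x>0$ is $\rho+(q_+-\rho)e^{-\alpha x}$.

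Perturb the velocity by $\delta v\,e^{st}$. Set $\alpha_s=\beta_s+v=v/2+\sqrt{v^2/4+1+s}$. The decaying perturbation for $x>0$ is $(\delta v/s)\,q'+Ce^{-\alpha_sx}$. The no-flux condition fixes $C$, and $s=(\beta_s-\beta)(\beta_s+\alpha)$ gives

$$\delta q_+=\delta v\;q_+\,\frac{1+\beta/\beta_s}{\beta_s+\alpha}.$$

The left side follows by reflection. Since $\beta_s+\alpha=\alpha_s+\beta$, linearizing (13) gives

$$\delta v\left[\frac{1+\beta/\beta_s}{\theta_+}+\frac{1+\alpha/\alpha_s}{\theta_-}\right]=0.$$

For $\operatorname{Re}s>-1$, both $\alpha_s$ and $\beta_s$ have positive real part, and so does the bracket. Thus $\delta v=0$, and then $\delta q=0$. There is no mode with $\operatorname{Re}s>-1$.

## Appendix C. Proof of Result 3

Let $p_{-1}=0$, $p_1=p$ and $z=e^\lambda<1$. The sites behind the TP play no role. The known sites ahead are all occupied and form a finite set $A\subset\{1,2,\dots\}$. Equation (7) becomes

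$$\begin{aligned}Lh(A)={}&D\sum_{x\ge1}[h(A^{x,x+1})-h(A)]+\omega\sum_{x\in A}[h(A\setminus x)-h(A)]\\&+p\,1_{1\notin A}\,[\rho\,h(A\cup1)+cz\,h(A-1)-h(A)].\end{aligned}$$

If $h$ lies between two positive constants, then $\inf Lh/h\le\Phi\le\sup Lh/h$. We build such an $h$ from Bethe's bound-state wave functions [22].

**Test function.** Fix $z'\in(0,1)$ and an integer $N$. Set $M=N/(1-z')$ and $\sigma_k=1-k/M$. For $B=\{x_1>\dots>x_k\}$, with $x_{k+1}=0$ and gaps $g_j=x_j-x_{j+1}-1$, put $\psi(B)=\prod_{j=1}^k\sigma_j^{g_j}$. Define

$$h(A)=\sum_{k=0}^Nb_kS_k(A),\qquad S_k(A)=\sum_{B\subset A,\,|B|=k}\psi(B),\qquad b_0=1,\quad\rho\,b_{k+1}=c\,(\sigma_k-z')\,b_k.$$

Then $b_k>0$ for $k\le N$ and $b_{N+1}=0$. We use three identities.

(a) If $1\notin B$, then $\psi(B\cup1)=\psi(B-1)=\psi(B)/\sigma_k$.

(b) The hopping part of $L$ multiplies $\psi(B)$ by $Dk/(M^2\sigma_k)$ if $1\notin B$, and by $-D/M$ if $1\in B$. Indeed, moving $x_j$ by $\pm1$ multiplies $\psi$ by $(\sigma_j/\sigma_{j-1})^{\pm1}$. The sum over all moves telescopes to $k/(M^2\sigma_k)$. Two adjacent points suppress the terms $\pm1/(M\sigma_j)$, which cancel. A point at 1 suppresses the term $1/(M\sigma_k)$.

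(c) For $k<N$, $\sum_{x\notin B}\psi(B\cup x)=M\psi(B)$. To see this, set $\psi_j=\prod_{i\le j}\sigma_i^{g_i}\prod_{i>j}\sigma_{i+1}^{g_i}$. Insertions in gap $j$ contribute $M(\psi_j-\psi_{j-1})$, and insertions beyond $x_1$ contribute $M\psi_0$.

By (c), $(k+1)S_{k+1}\le MS_k$. So $h$ is bounded, and $h\ge1$.

**Action of $L$.** Hopping acts on $h$ through its action on $\psi$, and desorption multiplies $S_k$ by $-\omega k$. For $1\notin A$, (a) and (b) give

$$Lh=\sum_kk\Big(\frac{D}{M^2\sigma_k}-\omega\Big)b_kS_k-pc\,(z'-z)\,h(A-1).\tag{25}$$

For $1\in A$, we group each $B\not\ni1$ with $B\cup1$. Set $y_k=\sigma_k-cz'$ and $m_k=b_kS_k(A\setminus1)\,y_k/(\rho\sigma_k)$. Then

$$h=\sum_km_k,\qquad Lh=\sum_km_k\Big[E(y_k)-\omega\,\frac{c(\sigma_k-z')}{y_k}\Big],\tag{26}$$

$$E(y)=\omega My+\frac{D\rho}{My}-\omega M(1-cz')-\frac DM.$$

The last term in the bracket of (26) lies between $-\omega$ and $0$. We choose $N$ so that $M=\sqrt{D/[\omega(1-cz)]}+O(1)$.

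**Lower bound.** Take $z'=z$. The first two terms of $E$ sum to at least $2\sqrt{D\omega\rho}$. So (26) gives $Lh/h\ge\sqrt{D\omega}\,\varphi_\infty-O(\omega)$.

In (25), using $\sigma_k\le1$ and $k\le N$,

$$\frac{Lh}{h}\ge-\sqrt{D\omega}\,\frac{cz(1-z)}{\sqrt{1-cz}}-O(\omega).$$

This is also at least $\sqrt{D\omega}\,\varphi_\infty-O(\omega)$, because $\varphi_\infty=-2c(1-z)/(\sqrt\rho+\sqrt{1-cz})$ and $\rho\le1-cz$.

**Upper bound.** Take $z'=z+(\omega/D)^{1/4}$. Since $h(A-1)\ge h(A)$, (25) gives $Lh/h\le-pc\,(\omega/D)^{1/4}+O(\sqrt\omega)$. For small $\omega$ this lies below the required bound.

In (26), $y_k/\sigma_k$ decreases with $k$. Hence, by (c), whenever $y_k<\rho$,

$$m_{k+1}\le\frac{c(\sigma_k-z')}{\rho(1-\sigma_k)}\,m_k\le[1-(\rho-y_k)]\,m_k.$$

For any $\varepsilon>0$, the terms with $y_k<\rho-\varepsilon$ therefore carry a fraction of $h$ that is exponentially small in $M$, uniformly in $A$. Moreover $E(y_k)=O(\sqrt\omega)$ for all $k$, and $y_k\le1-cz'$.

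The function $E$ is convex. Its values at $y=\rho$ and at $y=1-cz'$ are both

$$-\sqrt{D\omega}\,\frac{c(1-z)}{\sqrt{1-cz}}\,[1+o(1)].$$

Letting $\omega\to0$ and then $\varepsilon\to0$ gives $\limsup\Phi/\sqrt{D\omega}\le-c(1-z)/\sqrt{1-cz}$. This equals the right side of (6). ∎

## References

[1] P. Illien, O. Bénichou, G. Oshanin and R. Voituriez, *Distribution of the position of a driven tracer in a hardcore lattice gas*, arXiv:1507.00484.

[2] O. Bénichou, A. M. Cazabat, A. Lemarchand, M. Moreau and G. Oshanin, J. Stat. Phys. **97**, 351 (1999).

[3] O. Bénichou, P. Illien, G. Oshanin and R. Voituriez, Phys. Rev. E **87**, 032164 (2013).

[4] P. Illien, O. Bénichou, G. Oshanin, A. Sarracino and R. Voituriez, Phys. Rev. Lett. **120**, 200606 (2018).

[5] S. Leitmann and T. Franosch, Phys. Rev. Lett. **118**, 018001 (2017).

[6] T. Komorowski and S. Olla, J. Stat. Phys. **118**, 407 (2005).

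[7] L. Avena, F. den Hollander and F. Redig, arXiv:0911.5629.

[8] Y. Peres, A. Stauffer and J. E. Steif, Probab. Theory Relat. Fields **162**, 487 (2015).

[9] S. Andres, N. Gantert, D. Schmid and P. Sousi, arXiv:2301.05208.

[10] C. Landim, S. Olla and S. B. Volchan, Commun. Math. Phys. **192**, 287 (1998).

[11] P. Illien, O. Bénichou, C. Mejía-Monasterio, G. Oshanin and R. Voituriez, Phys. Rev. Lett. **111**, 038102 (2013).

[12] R. Dandekar and K. Mallick, J. Phys. A **55**, 435001 (2022).

[13] A. Grabsch, P. Rizkallah, P. Illien and O. Bénichou, Phys. Rev. Lett. **130**, 020402 (2023).

[14] A. Grabsch and O. Bénichou, arXiv:2609.18733.

[15] I. Kontoyiannis and S. P. Meyn, Electron. J. Probab. **10**, 61 (2005).

[16] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), chapter VII.

[17] O. Bénichou, J. Klafter, M. Moreau and G. Oshanin, Phys. Rev. E **62**, 3327 (2000).

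[18] G. Jona-Lasinio, C. Landim and M. E. Vares, Probab. Theory Relat. Fields **97**, 339 (1993).

[19] L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio and C. Landim, Rev. Mod. Phys. **87**, 593 (2015).

[20] J. Tailleur, J. Kurchan and V. Lecomte, J. Phys. A **41**, 505001 (2008).

[21] A. P. Polychronakos, arXiv:1911.08489.

[22] H. Bethe, Z. Phys. **71**, 205 (1931).
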